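\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\title[The Schottky problem for ramified Prym varieties]{The Schottky problem for double coverings ramified in at least six points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Prym varieties of double coverings of smooth curves with $r\ge 6$ branch points among all polarized abelian varieties. The criterion involves only the base locus of the polarization and its translates by points of order two. It holds in every genus, with no assumption of genericity, simplicity or indecomposability. For $r=6$ it says that a polarized abelian variety of type $(1,1,2,\ldots,2)$ is a Prym variety if and only if its base locus is an irreducible curve. The proof constructs the covering. As an application we show that the Prym divisor in the moduli space of abelian fourfolds of type $(1,1,2,2)$ is the zero set of a single Jacobian determinant of theta functions.
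\end{abstract}

\maketitle

A period map raises two basic questions. The Torelli problem asks whether it is injective, and the Schottky problem asks for a description of its image. For Prym varieties of double coverings with at least six branch points the first question has been settled. In this paper we answer the second.

We work over $\CC$. Let $\pi:D\to C$ be a double covering of smooth irreducible projective curves with $r=2m+2$ branch points, and let $g\ge 0$ be the genus of $C$. The Prym variety $P=\Ker \Nm_\pi\subset JD$ has dimension $n=m+g$, and the theta divisor of $JD$ induces on it a polarization $\Xi$ of type
\[
\delta=(\underbrace{1,\ldots,1}_{m},\underbrace{2,\ldots,2}_{g}).
\]
This defines the Prym map $\cP_{g,r}:\cR_{g,r}\to\cA_n^\delta$ on the moduli space of such coverings. Marcucci and Pirola \cite{mp} proved its generic injectivity in most cases. Naranjo and Ortega \cite{no1} computed the base locus of $|\Xi|$ and found that it can be used to reconstruct the covering. After the work of Ikeda \cite{ik1} on the case $g=1$, they showed in this way that $\cP_{g,r}$ is an embedding for $g>0$ and $r\ge 6$ (see \cite{no2}).

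Less is known about the image. The principally polarized Prym varieties have been characterized by means of integrable systems, by Krichever \cite{kr} for $r=2$ and by Grushevsky and Krichever \cite{gk} for $r=0$. For non-principal polarizations the closest result to ours is due to Ikeda \cite{ik2}. He introduces generalized Andreotti--Mayer loci, using higher base loci, and exhibits the Prym locus as an irreducible component of one of them. A result of this kind does not decide whether a given abelian variety is a Prym variety.

We prove that the ordinary base locus does decide it. The statement is simplest for six branch points (Corollary \ref{six}):

\begin{thm}\label{A}
A polarized abelian variety $(A,L)$ of type $(1,1,2,\ldots,2)$ is the Prym variety of a double covering of smooth curves with six branch points if and only if the base locus of $|L|$ is an irreducible curve.
\end{thm}

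For $g=0$ this is the classical fact that a principally polarized abelian surface with irreducible theta divisor is a Jacobian.

To treat all $r\ge 6$ we need some notation. Let $(A,L)$ be of type $\delta$ with $m\ge 2$, let $\Bs=\Bs|L|$ be its base locus, regarded as a set, and let $K=K(L)$ be the kernel of $\lambda_L:A\to A^\vee$. Then $K$ is the radical of the Weil pairing defined by $L^{2}$ on $A[2]$. We call a subgroup $G$ \emph{admissible} if $K\subset G\subset A[2]$, $G$ is isotropic, and $[G:K]=2^{m-2}$. For such a group we put
\[
\Bs_G=\bigcap_{\varepsilon\in G}(\Bs+\varepsilon).
\]
We say that a curve \emph{generates} $A$ if it lies in no translate of a proper abelian subvariety. Our main result is the following.

\begin{thm}\label{B}
Let $(A,L)$ be a polarized abelian variety of type $\delta$, with $m\ge 2$ and $g\ge 0$. The following conditions are equivalent:
\begin{enumerate}
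\item[(a)] $(A,L)$ is the Prym variety of a double covering of a smooth curve of genus $g$ with $2m+2$ branch points.
\item[(b)] For some admissible subgroup $G$, the set $\Bs_G$ has an irreducible component which is a curve, generates $A$, and has stabilizer $K$ in $G$.
\end{enumerate}
\end{thm}

For $r\ge 8$ the dimension of the base locus alone does not characterize Prym varieties (Remark \ref{dual}). Our method says nothing about $r\le 4$.

For $g=2$ and $r=6$ the closure of the Prym locus is a divisor in $\cA_4^{(1,1,2,2)}$, considered in \cite{no1} and \cite{ps}. We obtain its equation, which is the counterpart of the theorem of Schottky and Igusa \cite{ig} on Jacobians of genus $4$.

\begin{thm}\label{C}
Let $(A,L)$ be the abelian fourfold of type $(1,1,2,2)$ with period matrix $(\Omega,\operatorname{diag}(1,1,2,2))$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $(A,L)$ lies in the closure of $\cP_{2,6}(\cR_{2,6})$.
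\item[(b)] The base locus of $|L|$ is infinite.
\item[(c)] The gradients at $z=0$ of the four odd theta functions
\[
\theta\begin{bmatrix}\frac12&0&a_3&a_4\\[2pt] \frac12&0&0&0\end{bmatrix}(z,\Omega),\qquad a_3,a_4\in\{0,\tfrac12\},
\]
are linearly dependent.
\end{enumerate}
\end{thm}

The difficulty in Theorem \ref{B} is that the hypothesis prescribes neither the genus nor the degree of the curve. In this respect it resembles the criterion of Gunning and Welters \cite{gu,we}, which recognizes a Jacobian from a curve of trisecants. We first pass to an \'etale covering of $A$ of type $(1,1,2,\ldots,2)$, a step suggested by Beauville's gluing of pairs of ramification points \cite{be}. The dual polarization then has exactly four sections, and each base point gives an orthogonality relation in $\CC^4$. Two base points give two orthogonal planes. Comparing their Pl\"ucker coordinates, we obtain an identity in the style of those of Fay \cite{fay}, whose coefficient plays the role of the prime form. The zeros of this coefficient produce the involution of the curve, and its divisor identifies $A$ with the Prym variety. This is done in Section 1. Theorems \ref{A} and \ref{B} are proved in Section 2, and Theorem \ref{C} in Section 3.

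\section{Base curves of polarizations of type $(1,1,2,\ldots,2)$}

Let $(A,L)$ be of type $\delta$. Write $A=V/\Lambda$, let $E$ be the alternating form of $L$, and let $\Lambda^\vee\subset V$ be the lattice dual to $\Lambda$ with respect to $E$. Then $K=\Lambda^\vee/\Lambda$ and $2\Lambda^\vee\subset\Lambda$. Hence $2E$ defines a polarization $H$ on
\[
X=A/K=V/\Lambda^\vee .
\]
This is the dual polarization of \cite{bl2}. It has $K(H)=\frac12\Lambda/\Lambda^\vee$ and $h^0(H)=2^m$. We denote by $\varphi:A\to X$ and $\psi:X\to A$ the isogenies induced by $\mathrm{id}_V$ and $2\,\mathrm{id}_V$. They satisfy
\[
\psi\varphi=2,\qquad \psi^*L\equiv 2H,\qquad \Ker\psi=K(H).
\]
We identify $A$ with $X^\vee$ in such a way that $\psi=\lambda_H$. The base locus is $K$-invariant, and we put $Z=\Bs/K\subset X$. A morphism $u:D\to X$ from a smooth curve induces homomorphisms $u_*:JD\to X$ and $u^*:X^\vee\to JD$, which do not change if $u$ is translated.

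This section is devoted to the following statement.

\begin{thm}\label{key}
Assume that $m=2$ and that $|H|$ has no fixed divisor. Let $\Gamma\subset Z$ be an irreducible curve generating $X$, and let $u:D\to\Gamma$ be its normalization. Then $D$ has an involution $\sigma$ such that
\[
u^*\circ\lambda_H\circ u_*=\sigma-1\qquad\text{on } JD.
\]
\end{thm}

We start with the orthogonality relation. Replacing $L$ by a translate only translates $Z$. So we may assume that $\Lambda=\Omega\ZZ^n+\mathsf D\ZZ^n$, where $\mathsf D=\operatorname{diag}(1,1,2,\ldots,2)$, and that $H^0(L)$ has the basis
\begin{equation}\label{basis}
s_a(z)=\sum_{l\in a+\ZZ^n}\exp(\pi i\,l\cdot\Omega l+2\pi i\,l\cdot z),\qquad a\in M/\ZZ^n,
\end{equation}
where $M=\mathsf D^{-1}\ZZ^n$. Then $\Lambda^\vee=\Omega M+\ZZ^n$, and the four functions
\[
\tau_b(x)=\sum_{k\in b+M}\exp(2\pi i\,k\cdot\Omega k+4\pi i\,k\cdot x),\qquad b\in\tfrac12\ZZ^n/M,
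\]
form a basis of sections of a line bundle representing $H$. We write $\tau=(\tau_b)$ and give $\CC^4$ the standard symmetric bilinear form. The substitution $l=k+k'$, $l'=k-k'$ is a bijection between the pairs $l,l'\in M$ with $l-l'\in\ZZ^n$ and the pairs $k,k'\in\frac12\ZZ^n$ with $k-k'\in M$. It gives the classical addition formula
\[
\sum_a s_a(y+x)\,s_a(y-x)=\tau(y)\cdot\tau(x).
\]
Therefore
\begin{equation}\label{orth}
\tau(x)\cdot\tau(x+\gamma)=0\qquad\text{for all } x\in X,\ \gamma\in Z.
\end{equation}

The next three lemmas control the zeros of $\tau(x)\wedge\tau(x+a)$. We keep the hypotheses of Theorem \ref{key}.

\begin{lem}\label{nonzero}
If $a\in X$ and $v\in V$ are non-zero, then neither $\tau(x)\wedge\tau(x+a)$ nor $\tau\wedge\partial_v\tau$ vanishes identically.
\end{lem}

\begin{proof}
Suppose that $\tau(x+a)=f(x)\tau(x)$ with $f$ meromorphic. As there is no fixed divisor, $f$ has neither zeros nor poles. Thus $a\in K(H)$, and an element of the theta group of $H$ lying over $a$ acts on $H^0(H)$ as a scalar. This representation is faithful and the centre of the theta group is $\CC^*$, so $a=0$.

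Similarly, if $\partial_v\tau=f\tau$, then $f$ is holomorphic on $V$. Every divisor in $|H|$ is then invariant under translation by $\CC v$, and ampleness gives $v=0$.
\end{proof}

\begin{lem}\label{codim}
The base locus $\Sigma$ of $|H|$ has codimension at least $3$.
\end{lem}

\begin{proof}
Let $\widetilde X\subset X\times\PP^3$ be the closure of the graph of $\tau$. Write its class in the Chow ring as $\sum_{i=0}^3c_ih^{3-i}$, where $h$ is the hyperplane class and $c_i\in CH^i(X)$. Then $c_0=1$ and $c_1=H$. The class $c_2$ is represented by the closure of the preimage of a general line, and
\[
c_2=H^2-[S],
\]
where $S$ is the sum of the components of $\Sigma$ of codimension $2$, each counted with the multiplicity of the base ideal along it. We have to show that $S=0$. We first prove that its cohomology class is proportional to $H^2$.

Let $T\subset X$ be the closed set over which the fibres of $\widetilde X\to X$ have dimension at least $2$. Its codimension is at least $3$. Consider the smooth morphisms
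\[
p,\mu:X\times D\to X,\qquad p(x,y)=x,\quad \mu(x,y)=x+u(y).
\]
Let $U$ be the complement of $p^{-1}T\cup\mu^{-1}T$, and let $F\subset U\times\PP^3\times\PP^3$ be the fibre product over $U$ of the pullbacks of $\widetilde X$ by $p$ and by $\mu$. It is the intersection of two subvarieties of codimension $3$, so all its components have dimension at least $n+1$.

We claim that $F$ is irreducible. Away from $p^{-1}\Sigma\cup\mu^{-1}\Sigma$ it is the graph of $(\tau\circ p,\tau\circ\mu)$. The part of $F$ lying over exactly one of $p^{-1}\Sigma$ and $\mu^{-1}\Sigma$ has dimension at most $n$. Moreover,
\[
\dim(p^{-1}\Sigma\cap\mu^{-1}\Sigma)\le n-2.
\]
Indeed, otherwise $S_0+\Gamma\subset\Sigma$ for some component $S_0$ of $\Sigma$ of dimension $n-2$. Then $S_0+\Gamma$ would have the same dimension as $S_0$, so $S_0$ would be invariant under $\Gamma-\Gamma$, hence under $X$. The fibres of $F\to U$ have dimension at most $2$, so the part of $F$ over this intersection also has dimension at most $n$. This proves the claim.

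Thus the intersection defining $F$ is proper and generically transverse. If $h,h'$ are the two hyperplane classes, the class $h^ih'^j\cap[F]$ pushes forward to $p^*c_i\cdot\mu^*c_j$ on $U$. By \eqref{orth} and the claim, $F$ maps to the variety of pairs of orthogonal lines $w,w'\subset\CC^4$. On this variety the rank two bundle $w'^\perp/w$ has total Chern class $(1-h)^{-1}(1+h')^{-1}$, whence $h^3-h^2h'+hh'^2-h'^3=0$. Pushing forward and using the localization sequence, we get on $X\times D$
\[
p^*c_3-p^*c_2\cdot\mu^*c_1+p^*c_1\cdot\mu^*c_2-\mu^*c_3=p^*e+\mu^*e',
\]
where $e,e'$ are cycles of codimension $3$ supported on $T$.

Now we pass to cohomology and integrate over a class in $H_1(D,\RR)$ with image $v\in H_1(X,\RR)$. Every $v$ occurs, since $\Gamma$ generates $X$. Denoting by $\iota_v$ the contraction on $H^*(X,\RR)=\bigwedge^*H^1(X,\RR)$, we find
\begin{equation}\label{contraction}
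H\wedge\iota_vc_2-c_2\wedge\iota_vH=\iota_v(c_3+e').
\end{equation}
Apply $\iota_v$ once more. Since $\iota_v^2=0$, the result is
\[
2\,\iota_vH\wedge\iota_vc_2=0\qquad\text{for all } v.
\]
The derivation $\omega\mapsto\iota_vH\wedge\iota_v\omega$ is induced by the endomorphism $w\mapsto H(v,w)v$ of $H_1(X,\RR)$. These endomorphisms span the symplectic Lie algebra of $H$. Hence $c_2$ is invariant under the symplectic group, and so it is a multiple of $H^2$. Therefore $[S]=cH^2$, and $0\le c\le 1$ because both $S$ and $c_2$ are effective.

Finally, the base ideal is $K(H)$-invariant. So $S=\psi^*S'$ for an integral cycle $S'$ on $A$, and $\psi^*L\equiv 2H$ gives
\[
[S']=\frac c2\cdot\frac{L^2}{2}.
\]
The class $L^2/2$ is primitive in $H^4(A,\ZZ)$, because the type of $L$ begins with $(1,1)$. Hence $c$ is an even integer, so $c=0$ and $S=0$.
\end{proof}

\begin{lem}\label{nodivisor}
The points $a\in X$ such that $\tau(x)\wedge\tau(x+a)$ vanishes along a divisor of $X$ lie in a countable union of curves.
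\end{lem}

\begin{proof}
Let $R$ be a prime divisor along which it vanishes. On the complement of $\Sigma\cup(\Sigma-a)$ in $R$, the vectors $\tau(x)$ and $\tau(x+a)$ are non-zero and proportional. Their ratio trivializes the line bundle $\lambda_H(a)$ there. By Lemma \ref{codim} the set removed has codimension at least $2$ in $R$. So $\lambda_H(a)$ is trivial on the normalization of $R$, and hence on a desingularization $\widetilde R$.

Let $B$ be the abelian subvariety generated by $R-R$. Since $\operatorname{Alb}(\widetilde R)\to B$ is surjective, $\Pic^0(B)\to\Pic^0(\widetilde R)$ has finite kernel. Thus the image of $a$ under the surjection $X\to\Pic^0(B)$ is a torsion point. As $\dim B\ge n-1$, the fibres of this surjection have dimension at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
For $(x,y_1,y_2)\in X\times D\times D$ put $\gamma_i=u(y_i)$ and
\[
\alpha=\tau(x)\wedge\tau(x+\gamma_1+\gamma_2),\qquad
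\beta=*\big(\tau(x+\gamma_1)\wedge\tau(x+\gamma_2)\big),
\]
where $*$ is the star operator of the bilinear form on $\bigwedge^2\CC^4$. By Lemma \ref{nonzero} neither vanishes identically. By \eqref{orth}, each of $\tau(x)$ and $\tau(x+\gamma_1+\gamma_2)$ is orthogonal to each of $\tau(x+\gamma_1)$ and $\tau(x+\gamma_2)$. So at a general point the two planes are the orthogonal complements of one another, and
\begin{equation}\label{identity}
\alpha=f\,\beta
\end{equation}
for a meromorphic section $f$ of a line bundle on $X\times D\times D$. By the theorem of the cube, this line bundle is the pullback of
\[
\mathcal N=(u\times\lambda_Hu)^*\mathcal L\in\Pic(D\times D),
\]
where $\mathcal L$ is the Poincar\'e bundle on $X\times X^\vee$.

The divisor of $f$ is the difference of the divisorial parts of the zero schemes of $\alpha$ and $\beta$. Since $\Gamma$ generates $X$ and $n\ge 2$, both $\Gamma+\Gamma$ and $\Gamma-\Gamma$ are surfaces. By Lemma \ref{nodivisor}, no component of these divisorial parts dominates $D\times D$. Each of them is therefore the product of $X$ with a curve in $D\times D$.

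By Lemma \ref{nonzero}, $\beta$ vanishes on $X\times\{(y_1,y_2)\}$ exactly when $\gamma_1=\gamma_2$. The only curve on which this happens is the diagonal $\Delta$. The normal derivative of $\beta$ at a general point of $X\times\Delta$ is a translate of $*(\tau\wedge\partial_v\tau)$, with $v\neq 0$ tangent to $\Gamma$. So the multiplicity is one, again by Lemma \ref{nonzero}.

In the same way, $\alpha$ vanishes on $X\times\{(y_1,y_2)\}$ exactly when $\gamma_1+\gamma_2=0$. If $\Gamma\ne-\Gamma$, this happens only for finitely many pairs, and then $\mathcal N\cong\cO(-\Delta)$. This is impossible, since $\mathcal N$ has degree zero on the fibres of the projections. Hence $\Gamma=-\Gamma$, and $-1$ induces an involution $\sigma$ of $D$. Let $\Delta_\sigma$ be its graph. Then $\alpha$ vanishes along $X\times\Delta_\sigma$, with multiplicity one for the same reason as before. We conclude that
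\[
\mathcal N\cong\cO_{D\times D}(\Delta_\sigma-\Delta).
\]
Restricting to $D\times\{y\}$ we get $u^*\lambda_H(u(y))\cong\cO_D(\sigma y-y)$ for all $y\in D$, which proves the theorem.
\end{proof}

\section{The Schottky problem for $r\ge 6$}

In this section we prove Theorem \ref{B} and deduce Theorem \ref{A}. We keep the notation $X,H,\varphi,\psi$, now for any $m\ge 2$. We begin by showing how the formula of Theorem \ref{key} leads to a Prym variety.

\begin{prop}\label{recognition}
Let $u:D\to X$ be the normalization of a curve $\Gamma$ generating $X$, and let $\sigma$ be an involution of $D$ with $u^*\lambda_Hu_*=\sigma-1$. Let $P=(1-\sigma)JD$, with the polarization $\Xi$ induced by $JD$. Then there is an isogeny $j:A\to P$ with $j^*\Xi\equiv L$. If $\varphi^{-1}(\Gamma)$ is irreducible, then $j$ is an isomorphism.
\end{prop}

\begin{proof}
Put $j=-u^*:A=X^\vee\to JD$. This is the dual of $u_*$ when $JD$ is identified with its dual by the principal polarization \cite[\S 11.3]{bl}. Since $u_*$ is surjective, $j$ has finite kernel. The hypothesis reads $j\psi u_*=1-\sigma$, so the image of $j$ is $P$. As $1-\sigma$ is multiplication by $2$ on $P$, we obtain $j\psi u_*j=2j$. Hence
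\[
\psi u_*j=2,\qquad\text{and so}\qquad u_*j=\varphi.
\]
The polarization map of $(j\psi)^*\Xi$ is $\psi u_*j\psi=2\psi$. Thus $\psi^*j^*\Xi\equiv 2H\equiv\psi^*L$, which gives $j^*\Xi\equiv L$.

Let $\Lambda_D\subset\Lambda^\vee$ be the image of $H_1(D,\ZZ)$. It contains $\Lambda$, because $u_*j=\varphi$. If $\varphi^{-1}(\Gamma)$ is irreducible, the pullback of the covering $\varphi$ to $D$ is connected, so $\Lambda_D$ surjects onto its Galois group $\Lambda^\vee/\Lambda$. Then $\Lambda_D=\Lambda^\vee$, which means that $j$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, (b)$\Rightarrow$(a)]
Let $\widetilde\Gamma\subset\Bs_G$ be a component as in (b). Let $\Lambda_G\subset\frac12\Lambda$ be the preimage of $G$, and let $\Lambda'\subset\Lambda$ be its dual lattice with respect to $E$. Consider the isogeny $f:A'=V/\Lambda'\to A$, of degree $2^{m-2}$, and put $L'=f^*L$. Then $K(L')=\Lambda_G/\Lambda'$. The isotropy of $G$ means that $2\Lambda_G\subset\Lambda'$. Since $h^0(L')=2^{n-2}$, the type of $L'$ is $(1,1,2,\ldots,2)$.

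The sheaf $f_*\cO_{A'}$ is the sum of the line bundles $\lambda_L(\varepsilon)$ for $\varepsilon\in G/K$. Hence
\[
H^0(L')=\bigoplus_{\varepsilon\in G/K}f^*H^0(t_\varepsilon^*L),\qquad \Bs|L'|=f^{-1}(\Bs_G).
\]
The dual of $(A',L')$ is $(X',H')$, where $X'=V/\Lambda_G=A/G$. The projection $\rho:X\to X'$ satisfies $\rho^*H'\equiv H$.

We claim that $|H'|$ has no fixed divisor. Otherwise, by the Decomposition Theorem \cite[Theorem 4.3.1]{bl}, $(X',H')$ has a non-zero principally polarized factor $(B,\Theta_B)$. Then $A'=X'/K(H')$ is a product $A_1\times B$, and $L'=L_1\boxtimes L_2$ with $L_2\equiv 2\Theta_B$. The bundle $L_2$ is base point free, so every component of $\Bs|L'|$ is invariant under $B$. But the components of $f^{-1}(\widetilde\Gamma)$ are components of $\Bs|L'|$, and they are curves generating $A'$. As $n\ge 2$, this is a contradiction.

Let $\Gamma=\widetilde\Gamma/K\subset X$, with normalization $u:D\to\Gamma$. The stabilizer of $\Gamma$ in $\Ker\rho=G/K$ is trivial, so $\rho u$ is the normalization of $\rho(\Gamma)$. Theorem \ref{key}, applied to $(A',L')$ and $\rho(\Gamma)$, gives an involution $\sigma$ of $D$ with
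\[
\sigma-1=(\rho u)^*\lambda_{H'}(\rho u)_*=u^*\lambda_Hu_*.
\]
Since $\varphi^{-1}(\Gamma)=\widetilde\Gamma$ is irreducible, Proposition \ref{recognition} shows that $(A,L)$ is the Prym variety of $D\to D/\langle\sigma\rangle$. This covering is ramified, since otherwise the induced polarization would be of type $(2,\ldots,2)$. Comparing types, we see that it has $2m+2$ branch points and that its base has genus $g$.
\end{proof}

We turn to the converse. Let $\pi:D\to C$ be a double covering with $2m+2\ge 6$ branch points and involution $\sigma$. Write $\pi_*\cO_D=\cO_C\oplus\eta^{-1}$, so that $\deg\eta=m+1$. We use the following description of the base locus, due to Naranjo and Ortega. It holds for every covering (see \cite[\S 1]{no1} and \cite[\S 3]{no2}; for $g=0$ it is Riemann's theorem).

\begin{prop}\label{NO}
Under a translation identifying $P$ with $\Nm_\pi^{-1}(\omega_C\otimes\eta)$, the base locus of $|\Xi|$ consists of the line bundles of norm $\omega_C\otimes\eta$ which have the form $(\pi^*N)(B)$, with $N\in\Pic^g(C)$ and $B$ an effective divisor of degree $m-1$.
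\end{prop}

Here $K=P\cap\pi^*JC$, so $X=JD/\pi^*JC$. Fix a ramification point $q_0$, and let $u:D\to X$ send $y$ to the class of $y-q_0$. We extend $u$ additively to divisors. It vanishes on the fibres of $\pi$. Let $W_d=u(D^{(d)})$, with $W_d=\emptyset$ for $d<0$. Every $B$ occurs in Proposition \ref{NO}, because the condition on the norm can be solved for $N$. So after a translation we have
\[
Z=W_{m-1}.
\]
An effective divisor on $D$ is called \emph{$\pi$-simple} if it contains no fibre $\pi^*p$. The next lemma is a variant of an argument of \cite{mu} and \cite{no2}.

\begin{lem}\label{simple}
Let $B,B'$ be effective divisors of the same degree $d\le m$ with $u(B)=u(B')$. If $B$ is $\pi$-simple, then $B=B'$.
\end{lem}

\begin{proof}
We have $\cO_D(B'+\sigma B)\cong\pi^*N$ with $\deg N=d$. Since $\deg(N\otimes\eta^{-1})<0$, all the sections of $\pi^*N$ come from $C$. So $B'+\sigma B$ is a pullback, and therefore $B'-B=\pi^*F$ for a divisor $F$ of degree zero. As $B$ is $\pi$-simple, $F$ has no negative coefficient. Hence $F=0$.
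\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, (a)$\Rightarrow$(b)]
Choose $2m-4$ distinct ramification points $q_i,q_i'$, for $1\le i\le m-2$, and denote their images by $p_i,p_i'$. Choose divisors $d_i$ and rational functions $f_i$ on $C$ with
\[
\operatorname{div}f_i=p_i'-p_i-2d_i,
\]
in such a way that the supports of the $d_i$ are pairwise disjoint and avoid the branch points. The divisor $e_i=q_i'-q_i-\pi^*d_i$ satisfies $\Nm_\pi e_i=\operatorname{div}f_i$ and $2e_i=\operatorname{div}\pi^*f_i$. So it defines a point of $P[2]$. For $i\ne k$ the Weil pairing of $e_i$ and $e_k$ is
\[
\frac{\pi^*f_i(e_k)}{\pi^*f_k(e_i)}=\frac{f_i(\operatorname{div}f_k)}{f_k(\operatorname{div}f_i)}=1,
\]
by Weil reciprocity. Thus the group $G$ generated by $K$ and the $e_i$ is isotropic.

The image of $e_i$ in $X$ is $\varepsilon_i=u(q_i')-u(q_i)$. For $I\subset\{1,\ldots,m-2\}$ put
\[
Q_I=\sum_{i\in I}q_i'+\sum_{i\notin I}q_i,\qquad \Gamma_I=u(D)+u(Q_I)=\Gamma_\emptyset+\sum_{i\in I}\varepsilon_i.
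\]
If $y$ is not a ramification point, the divisor $y+Q_I$ is $\pi$-simple. By Lemma \ref{simple} the curves $\Gamma_I$ are therefore distinct, and none of them lies in $W_{m-3}$. In particular the $\varepsilon_i$ are independent, so $G$ is admissible, and $G/K$ permutes the $\Gamma_I$ simply transitively.

All the $\Gamma_I$ lie in $Z$, hence in $Z_G=\Bs_G/K$. We claim that
\begin{equation}\label{ZG}
Z_G\subset W_{m-3}\cup\bigcup_I\Gamma_I .
\end{equation}
Let $u(B)\in Z_G$, with $B$ effective of degree $m-1$. If $B$ is not $\pi$-simple, then $u(B)\in W_{m-3}$. Assume that $B$ is $\pi$-simple, and fix $i$. There is an effective $B_i$ of degree $m-1$ with $u(B)+\varepsilon_i=u(B_i)$, that is,
\[
u(B+q_i')=u(B_i+q_i).
\]
If $B$ does not contain $q_i'$, then $B+q_i'$ is $\pi$-simple of degree $m$, and Lemma \ref{simple} shows that $B$ contains $q_i$. So $B$ contains a point of each pair. Hence $B\ge Q_I$ for some $I$, and $u(B)\in\Gamma_I$. This proves \eqref{ZG}.

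It follows that $\Gamma_\emptyset$ is an irreducible component of $Z_G$. The map $H_1(D,\ZZ)\to H_1(X,\ZZ)$ is surjective, since $JD\to X$ has connected kernel. So $\varphi^{-1}(\Gamma_\emptyset)$ is irreducible and generates $P$. It is a component of $\Bs_G$ whose stabilizer in $G$ is $K$.
\end{proof}

For $m=2$ the only admissible subgroup is $K$, and the criterion simplifies because some base points are always present. With $L$ as in \eqref{basis}, we call a point $z=\frac12(\Omega k+\mathsf Dk')$ of $A[2]$, where $k,k'\in\ZZ^n$, \emph{odd} if $k_1k_1'+k_2k_2'$ is odd. The odd points form six cosets of $K$, indexed by the odd characteristics in genus two. Their differences generate $A[2]$. They are all base points: the substitution $l\mapsto-l-k$ in \eqref{basis} gives $s_a(z)=(-1)^{k\cdot\mathsf Dk'}s_a(z)$.

\begin{cor}\label{six}
A polarized abelian variety $(A,L)$ of type $(1,1,2,\ldots,2)$ lies in $\cP_{g,6}(\cR_{g,6})$ if and only if $\Bs|L|$ is an irreducible curve.
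\end{cor}

\begin{proof}
For a Prym variety the base locus is $\varphi^{-1}(u(D))$, which we have just seen to be irreducible. Conversely, suppose that $\Bs$ is an irreducible curve. It is $K$-invariant and contains the odd points. So the abelian subvariety generated by $\Bs-\Bs$ contains $A[2]$, and therefore equals $A$. Now Theorem \ref{B} applies.
\end{proof}

\begin{cor}\label{simplecase}
Let $(A,L)$ be of type $(1,1,2,\ldots,2)$, with $A$ simple. If $\Bs|L|$ is infinite, there is an isogeny $j$ from $A$ to the Prym variety $(P,\Xi)$ of a ramified double covering such that $j^*\Xi\equiv L$.
\end{cor}

\begin{proof}
Every curve generates $X$, and $|H|$ has no fixed divisor by the Decomposition Theorem. Apply Theorem \ref{key} and Proposition \ref{recognition}. The covering is ramified because $L$ is not divisible by $2$.
\end{proof}

\begin{rem}\label{dual}
Let $(A,L)$ be a Prym variety with $r=6$ and $g\ge 3$. The base locus of $|H|$ has codimension exactly $3$. Otherwise we would have $c_i=H^i$ and $e'=0$ in \eqref{contraction}, which gives $H^2\wedge\iota_vH=0$, against the hard Lefschetz theorem. So $(X,H)$ has a base locus of dimension $g-1$, like the Prym varieties of $\cR_{2,2g+2}$, which have the same polarization type. But the pairs $(X,H)$ depend on $3g+3$ parameters by \cite{no2}, whereas $\dim\cR_{2,2g+2}=2g+5$. Hence for $r\ge 8$ the Prym locus is not in general defined by the dimension of the base locus.
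\end{rem}

\section{Case $g=2$ and $r=6$}

In this section we prove Theorem \ref{C}. We work on the Siegel space $\mathbb H_4$, of dimension $10$, with $L$ as in \eqref{basis}. Let $\mathcal Y\subset\mathbb H_4$ be the preimage of the closure of $\cP_{2,6}(\cR_{2,6})$. It is a proper analytic subset, since $\dim\cR_{2,6}=9$. Let $\mathcal B$ be the set where $\Bs|L|$ is infinite. For each of the $6\cdot 16=96$ odd points $z$, let $\mathcal J_z$ be the zero set of the holomorphic function
\[
\Omega\longmapsto\det\Big(\frac{\partial s_a}{\partial z_i}(z)\Big)_{a,i}.
\]
For $k=k'=(1,0,0,0)$, the translates of the $s_a$ by $z$ are the theta functions in Theorem \ref{C}, up to nowhere vanishing factors. So it is enough to prove the following.

\begin{prop}
For every odd point $z$ we have $\mathcal Y=\mathcal J_z=\mathcal B$.
\end{prop}

\begin{proof}
The base locus of a Prym variety is a curve through $z$, so $\mathcal Y\subset\mathcal J_z$.

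The base scheme is cut out by four sections of $L$, and $L^4=96$. If it is finite, it must consist of the $96$ odd points, each with multiplicity one. Hence $\mathcal J_z\subset\mathcal B$. On the other hand, since $L$ is ample, every connected component of the base scheme contributes positively to $L^4$ (see \cite[Theorem 12.2]{fu}). So if the base locus is infinite, the odd points cannot all be isolated in it. Therefore
\[
\mathcal Y\subset\mathcal J_z\subset\mathcal B\subset\bigcup_{z'\text{ odd}}\mathcal J_{z'},
\]
and it remains to prove that $\mathcal J_z\subset\mathcal Y$ for every $z$.

Let $\Omega\in\mathcal B\setminus\mathcal Y$, and suppose that the corresponding $A$ is simple. By Corollary \ref{simplecase}, $L$ is the pullback, under an isogeny $j$, of the polarization of the Prym variety of a ramified covering of a curve of some genus $g'$. Comparing degrees gives $2^{g'}\deg j=4$, and comparing dimensions shows that there are $10-2g'$ branch points. We cannot have $g'=2$, since $\Omega\notin\mathcal Y$. So the covering lies in $\cR_{1,8}$ or in $\cR_{0,10}$, which have dimensions $8$ and $7$. The non-simple abelian fourfolds form a countable union of subvarieties of dimension at most $7$. Altogether, $\mathcal B\setminus\mathcal Y$ is contained in a countable union of analytic subsets of dimension at most $8$.

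Every irreducible component of $\mathcal J_z$ has dimension at least $9$ and lies in $\mathcal B$. Hence it is contained in $\mathcal Y$.
\end{proof}

\end{document}
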